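\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Spliced Limit Orders and Knightian Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Greinecker and Kuzmics proved that a limit order chosen under ambiguity aversion is also optimal for some subjective expected utility maximizer with the same risk preferences. We give a short proof of their theorem under its original assumptions. The proof uses no randomized orders and no topology on orders. Switching between two orders along intervals of prices approximates any average of their payoffs, by Bessel's inequality. A separating hyperplane then supplies the belief.
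\end{abstract}

\section{Introduction}

We give a short proof of the main theorem of \citet{GK22}. A trader decides how much of an asset to buy at each possible price, without knowing the joint distribution of the price and the asset's final value. Suppose that prices have no atoms or that utility is concave. The theorem says that any monotone preference which agrees with expected utility on pure risks selects only orders that maximize expected utility for some belief, with the same Bernoulli utility function.\footnote{Statements, numbering, and comparisons refer to the 2022 arXiv version. We have not had access to the text of the journal version, \citet{GK25}.}

The result is of interest because ambiguity aversion does matter at a known price, where it can produce the interval of inaction found by \citet{DW92}. The gap between the two situations is one of convexity. \citet{Raiffa61} observed that a coin toss can hedge ambiguity. By arguments going back to \citet{Wald47} and \citet{Pearce84}, a choice that no lottery dominates is optimal for some belief; see \citet{Kuzmics17} for the connection to ambiguity. But monotonicity only protects the trader against domination by single orders. One has to show that single orders can do what lotteries do.

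Greinecker and Kuzmics do this by enlarging the choice set. They introduce probability measures on the space of orders and represent them by Young measures. They then apply compactness and continuity results of \citet{Balder88} and an infinite-dimensional version of Pearce's lemma due to \citet{BCMM16}. In the atomless case, they return to single orders through a denseness theorem from optimal control \citep{Warga72}.

We stay with single orders and consider only two at a time. Proposition~\ref{convex} shows that the payoff profiles which some order beats in every state form a convex set. Proposition~\ref{separation} separates the profile of the chosen order from this set. The tools are dominated convergence, Bessel's inequality, and the separation and Riesz representation theorems. The argument for convexity, where the difficulty lies, is given in full.

The ideas behind these steps are classical. The separation argument is that of Wald and Pearce, and \citet{Fan53} showed that minimax theorems need convexity only at the level of payoffs. That atomless observations can replace randomization is due to \citet*{DWW51}; see \citet{AKRRW83} for approximate purification in games. In the atomless case, Proposition~\ref{convex} is a relative of the theorem of \citet{Uhl69} on the closure of the range of a vector measure. Our proof of it adapts the Rademacher function argument by which one shows that compact operators are narrow; see \citet{PR13}. It needs neither these results nor Lyapunov's convexity theorem. The use of averages when utility is concave is taken from Greinecker and Kuzmics, who credit an anonymous suggestion. Our contribution is the resulting direct route to their theorem.
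\bigskip

Section~\ref{sec:example} illustrates splicing with two states. Section~\ref{sec:model} sets up the model and derives the theorem from the two propositions. Section~\ref{sec:disc} records two by-products, and Section~\ref{sec:proofs} contains the remaining proofs.

\section{Motivating Example}\label{sec:example}

An asset is worth $1$ in the first state and $-1$ in the second. The trader may hold any amount in $[-1,1]$ and has the convex utility function $u(m)=\max\{m,2m\}$. We record the expected utilities in the two states as a pair.

Suppose first that the price is certainly $0$. Buying one unit yields $(2,-1)$, selling one unit yields $(-1,2)$, and abstaining yields $(0,0)$. Every trade loses in some state, so a trader who maximizes the worst case abstains. No belief supports this choice, since under any belief either buying or selling is worth at least $1/2$. The conclusion of the theorem thus fails when there is an atom and utility is not concave.

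Now let the price $p$ be uniform on $[-1/2,1/2]$ in both states. Always buying and always selling still yield $(2,-1)$ and $(-1,2)$. For $\lambda\in(0,1)$, splice these two orders by buying when $|p|\leq\lambda/2$ and selling otherwise. The spliced order yields exactly
\[\lambda\,(2,-1)+(1-\lambda)\,(-1,2).\]
For $\lambda=1/2$ this is $(1/2,1/2)$, which beats abstention in both states.

In general, there are infinitely many states and they disagree about the distribution of prices, so we cannot expect one splice to be exact in all of them. We use a sequence of splices instead, whose errors vanish in each state.

\section{Environment and Main Result}\label{sec:model}

The assumptions are those of \citet{GK22}. Let $Y$ be a nonempty compact metrizable space of states, or models, and let $\pi$ and $\xi$ be $\sigma$-finite Borel measures on $\R$. In state $y$, the price $p$ and the final value $x$ have the probability density $h(p,x,y)$ with respect to $\pi\otimes\xi$. The function $h$ is nonnegative, measurable, and continuous in $y$. The Bernoulli utility function $u:\R\to\R$ is increasing and continuous. Positions lie in $[b,t]$, where $b<0<t$. Put
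\[M(p,x)=\big|u\big(t(x-p)\big)\big|+\big|u\big(b(x-p)\big)\big|.\]
It is assumed that some $\pi\otimes\xi$-integrable function $d:\R^2\to\R$ satisfies
\begin{equation}\label{envelope}
M(p,x)\,h(p,x,y)\leq d(p,x)\qquad\text{for all }p,x,y.
\end{equation}

A \emph{limit order} is a measurable function $k:\R\to[b,t]$. Orders that agree $\pi$-almost everywhere are identified, and $L$ is the set of all orders. The expected utility of $k$ in state $y$ is
\[V(k,y)=\int W_{k,y}\dd(\pi\otimes\xi),\qquad W_{k,y}(p,x)=u\big(k(p)(x-p)\big)\,h(p,x,y).\]
As $u$ is increasing, $|u(a(x-p))|\leq M(p,x)$ for all $a\in[b,t]$. Hence $|W_{k,y}|\leq d$, and $V$ is well defined and bounded.

\begin{lem}\label{continuity}
If $y_n\to y$, then $\sup_{k\in L}|V(k,y_n)-V(k,y)|\to0$.
\end{lem}

In particular, the \emph{payoff profile} $V(k,\cdot)$ belongs to $C(Y)$, the space of continuous real functions on $Y$ with the supremum norm. For $v,w\in C(Y)$, write $w<v$ if $w(y)<v(y)$ for every $y$. The set of profiles that can be beaten is
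\[B=\{w\in C(Y)\mid w<V(k,\cdot)\text{ for some }k\in L\}.\]
We write $\Delta(Y)$ for the set of Borel probability measures on $Y$.

\begin{prop}\label{separation}
If $B$ is convex and $v\in C(Y)\setminus B$, then some $\beta\in\Delta(Y)$ satisfies $\int V(k,y)\dd\beta(y)\leq\int v\dd\beta$ for all $k\in L$.
\end{prop}

\begin{prop}\label{convex}
If $\pi$ is atomless or $u$ is weakly concave, then $B$ is convex.
\end{prop}

With concave utility, the average of two orders is at least as good as the average of their profiles. Without concavity, we cut the price line into intervals again and again, and at each round follow one order on the left pieces and the other on the right pieces. In each state, the errors of the successive rounds are the coefficients of a single function along an orthogonal sequence, so they tend to zero. Compactness of $Y$ then yields one round that serves for all states.
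\bigskip

It remains to bring in preferences. An \emph{act} assigns to each state, measurably, a distribution of gains. The order $k$ induces the act $f_k$ for which $f_k(y)$ is the distribution of $k(p)(x-p)$ in state $y$. Thus
\begin{equation}\label{act}
\int u(m)\dd f_k(y)(m)=V(k,y).
\end{equation}
For an act $f$, let $f^y$ be the constant act with value $f(y)$. A set $\mathcal F$ of acts is \emph{rich} if it contains $f_k$ and $f_k^y$ for all $k\in L$ and $y\in Y$.

Let $\succeq$ be a relation on $\mathcal F$ with strict part $\succ$. It is \emph{compatible} with $u$ if it ranks the constant acts in $\mathcal F$ by the expectation of $u$. It is \emph{monotone} if $f^y\succ g^y$ for all $y$ implies $f\succ g$. An order $l$ is \emph{$\succeq$-maximal} if no $k\in L$ has $f_k\succ f_l$. Neither completeness nor transitivity is required.

\begin{thm}[\citealp{GK22}]\label{main}
Let $\pi$ be atomless or $u$ weakly concave, and let $\succeq$ be a monotone relation, compatible with $u$, on a rich set of acts. For every $\succeq$-maximal limit order $l$, there is a belief $\beta\in\Delta(Y)$ under which $l$ maximizes
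\[k\mapsto\int\int u(m)\dd f_k(y)(m)\dd\beta(y)\]
over $L$.
\end{thm}

\begin{proof}
Suppose that $V(l,\cdot)<V(k,\cdot)$ for some $k\in L$. Richness, compatibility, and \eqref{act} give $f_k^y\succ f_l^y$ for all $y$. Monotonicity then gives $f_k\succ f_l$, contrary to maximality. So $V(l,\cdot)\notin B$. The set $B$ is convex by Proposition~\ref{convex}. Apply Proposition~\ref{separation} to $v=V(l,\cdot)$ and use \eqref{act}.
\end{proof}

\section{Discussion}\label{sec:disc}

The purification result from which Greinecker and Kuzmics derive the theorem, their Proposition~2, now follows as a by-product. Give $L$ the topology of convergence in measure. Then $V$ is jointly continuous, by dominated convergence and Lemma~\ref{continuity}. A lottery $\mu$ over orders has the continuous profile $v=\int V(k,\cdot)\dd\mu(k)$. Assume that $\pi$ is atomless or $u$ is weakly concave, and that no single order strictly dominates $\mu$. Then $v\notin B$, so our two propositions provide a belief under which $\mu$ is at least as good as every order. By Fubini's theorem, it is at least as good as every lottery under that belief. Hence no lottery strictly dominates it.

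When $\pi$ is atomless, the proof forms new orders only by switching between two given ones at finitely many prices. It therefore applies unchanged to any nonempty class of orders that is closed under this operation, such as the step functions with integer values in $[b,t]$. An order that is not strictly dominated within such a class is optimal within it for some belief.

\section{Proofs}\label{sec:proofs}

Besides dominated convergence, we use the following textbook facts.

\begin{itemize}
\item \emph{Separation} \citep[Theorem 3.4]{RudinFA}. If $U$ is a nonempty open convex subset of a real normed space and $v\notin U$, then some continuous linear functional $\Lambda$ satisfies $\Lambda w<\Lambda v$ for all $w\in U$.
\item \emph{Riesz representation} \citep[Theorem 2.14]{RudinRCA}. A positive linear functional $\Lambda$ on $C(Y)$ with $\Lambda1=1$ is integration against some $\beta\in\Delta(Y)$.
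\item \emph{Bessel's inequality} \citep[Chapter 4]{RudinRCA}. If $r_1,r_2,\ldots$ are pairwise orthogonal in a real Hilbert space and $\|r_n\|^2\leq c$ for all $n$, then $\sum_n\langle r_n,g\rangle^2\leq c\|g\|^2$ for every $g$. In particular, $\langle r_n,g\rangle\to0$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{continuity}]
The supremum is at most
\[\int M(p,x)\,|h(p,x,y_n)-h(p,x,y)|\dd(\pi\otimes\xi).\]
The integrand tends to zero pointwise and is at most $d$ by \eqref{envelope}. Dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separation}]
The set $B$ contains $V(k,\cdot)-\epsilon$ for all $k\in L$ and $\epsilon>0$. It is open, because a strictly positive continuous function on $Y$ has a positive minimum. So there is a linear functional $\Lambda$ with $\Lambda w<\Lambda v$ for all $w\in B$.

If $w\in B$ and $z\in C(Y)$ is nonnegative, then $w-sz\in B$ for all $s>0$, which forces $\Lambda z\geq0$. Also, $v-s\in B$ for large $s>0$, which forces $\Lambda1>0$. After rescaling, $\Lambda$ is therefore integration against some $\beta\in\Delta(Y)$. Now take $w=V(k,\cdot)-\epsilon$ and let $\epsilon\downarrow0$.
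\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $w<V(k,\cdot)$ and $w'<V(k',\cdot)$, and let $0<\lambda<1$. Put
\[\bar w=\lambda w+(1-\lambda)w',\qquad \bar V=\lambda V(k,\cdot)+(1-\lambda)V(k',\cdot),\]
so that $\bar w<\bar V$. We must show that $\bar w\in B$. If $u$ is weakly concave, the order $\lambda k+(1-\lambda)k'$ yields at least $\bar V(y)$ in every state $y$, and we are done.

So let $\pi$ be atomless, and let $\nu$ be the finite measure on $\R^2$ with density $d$ with respect to $\pi\otimes\xi$. Call $\nu(I\times\R)$ the weight of an interval $I$ of prices. Single prices have weight zero. By the intermediate value theorem, every interval can be cut into a left and a right piece that carry the fractions $\lambda$ and $1-\lambda$ of its weight. Cut $\R$ in this way in round $1$, and in each later round cut all pieces from the round before. Let $E_n$ be the union of the left pieces made in round $n$, and put
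\[r_n(p,x)=1_{E_n}(p)-\lambda.\]
If $I$ is an interval cut in round $n$, then $r_n$ has $\nu$-integral zero over $I\times\R$, while every $r_m$ with $m<n$ is constant there. These intervals partition $\R$. So the $r_n$ are pairwise orthogonal in $L^2(\nu)$, and $\|r_n\|^2\leq\nu(\R^2)$.

Let $k_n$ be the order that equals $k$ on $E_n$ and $k'$ elsewhere. For $y\in Y$, put $g_y=(W_{k,y}-W_{k',y})/d$, with $0/0=0$. Then $|g_y|\leq2$, so $g_y\in L^2(\nu)$. By Bessel's inequality, for every $y$,
\begin{equation}\label{limit}
V(k_n,y)-\bar V(y)=\int r_n\,(W_{k,y}-W_{k',y})\dd(\pi\otimes\xi)=\int r_n\,g_y\dd\nu\longrightarrow0.
\end{equation}

Suppose that $\bar w\notin B$. Then for each $n$ there is a state $y_n$ with $V(k_n,y_n)\leq\bar w(y_n)$. Along a subsequence, $y_n$ converges to some $y$. Along this subsequence, \eqref{limit}, Lemma~\ref{continuity}, and the continuity of $\bar w$ give
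\[\bar V(y)=\lim V(k_n,y)=\lim V(k_n,y_n)\leq\bar w(y).\]
This contradicts $\bar w<\bar V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aumann et~al.(1983)]{AKRRW83}
R.~J. Aumann, Y.~Katznelson, R.~Radner, R.~W. Rosenthal, and B.~Weiss. Approximate purification of mixed strategies. \emph{Mathematics of Operations Research}, 8:327--341, 1983.

\bibitem[Balder(1988)]{Balder88}
E.~J. Balder. Generalized equilibrium results for games with incomplete information. \emph{Mathematics of Operations Research}, 13:265--276, 1988.

\bibitem[Battigalli et~al.(2016)]{BCMM16}
P.~Battigalli, S.~Cerreia-Vioglio, F.~Maccheroni, and M.~Marinacci. A note on comparative ambiguity aversion and justifiability. \emph{Econometrica}, 84:1903--1916, 2016.

\bibitem[Dow and Werlang(1992)]{DW92}
J.~Dow and S.~R. da Costa Werlang. Uncertainty aversion, risk aversion, and the optimal choice of portfolio. \emph{Econometrica}, 60:197--204, 1992.

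\bibitem[Dvoretzky et~al.(1951)Dvoretzky, Wald, and Wolfowitz]{DWW51}
A.~Dvoretzky, A.~Wald, and J.~Wolfowitz. Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Annals of Mathematical Statistics}, 22:1--21, 1951.

\bibitem[Fan(1953)]{Fan53}
K.~Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences}, 39:42--47, 1953.

\bibitem[Greinecker and Kuzmics(2022)]{GK22}
M.~Greinecker and C.~Kuzmics. Limit orders and Knightian uncertainty. arXiv:2208.10804, 2022.

\bibitem[Greinecker and Kuzmics(2025)]{GK25}
M.~Greinecker and C.~Kuzmics. Limit orders and Knightian uncertainty. \emph{International Economic Review}, 2025. doi:10.1111/iere.70015.

\bibitem[Kuzmics(2017)]{Kuzmics17}
C.~Kuzmics. Abraham Wald's complete class theorem and Knightian uncertainty. \emph{Games and Economic Behavior}, 104:666--673, 2017.

\bibitem[Pearce(1984)]{Pearce84}
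D.~G. Pearce. Rationalizable strategic behavior and the problem of perfection. \emph{Econometrica}, 52:1029--1050, 1984.

\bibitem[Popov and Randrianantoanina(2013)]{PR13}
M.~Popov and B.~Randrianantoanina. \emph{Narrow Operators on Function Spaces and Vector Lattices}. De Gruyter, 2013.

\bibitem[Raiffa(1961)]{Raiffa61}
H.~Raiffa. Risk, ambiguity, and the Savage axioms: Comment. \emph{Quarterly Journal of Economics}, 75:690--694, 1961.

\bibitem[Rudin(1987)]{RudinRCA}
W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.

\bibitem[Rudin(1991)]{RudinFA}
W.~Rudin. \emph{Functional Analysis}. McGraw-Hill, second edition, 1991.

\bibitem[Uhl(1969)]{Uhl69}
J.~J. Uhl, Jr. The range of a vector-valued measure. \emph{Proceedings of the American Mathematical Society}, 23:158--163, 1969.

\bibitem[Wald(1947)]{Wald47}
A.~Wald. An essentially complete class of admissible decision functions. \emph{Annals of Mathematical Statistics}, 18:549--555, 1947.

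\bibitem[Warga(1972)]{Warga72}
J.~Warga. \emph{Optimal Control of Differential and Functional Equations}. Academic Press, 1972.

\end{thebibliography}

\end{document}
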